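\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\NCSP}{\#\mathrm{CSP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Approximate counting CSP beyond bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
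The problem $\NCSP(\cC,-)$ asks for the number of homomorphisms from a
relational structure in a class $\cC$ to an arbitrary structure. For classes of
bounded arity, Dalmau and Jonsson [TCS'04] proved that exact counting is
tractable precisely when $\cC$ has bounded treewidth. Bulatov and \v{Z}ivn\'y
[ToCT'20] proved the same for approximate counting under an extra hypothesis on
$\cC$, which holds for minor-closed classes, and left open whether the
hypothesis can be removed.

We show that it cannot: there is an explicit class of planar bipartite graphs of
unbounded treewidth for which $\NCSP(\cC,-)$ has a fully polynomial randomised
approximation scheme. More generally, every class of structures without repeated
entries whose cores have bounded treewidth can be enlarged, structure by
structure and without changing the cores, to a class with such a scheme. In the
other direction, we extend the treewidth dichotomy from minor-closed classes to
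all subgraph-closed classes, and to all classes closed under induced subgraphs
that have bounded degree or exclude a minor. The algorithms are unconditional,
and the lower bounds assume FPT $\ne$ W[1] under randomised reductions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the Constraint Satisfaction Problem (CSP) is a pair of relational
structures $\A,\B$, and its solutions are the homomorphisms from $\A$ to $\B$.
When $\A$ is restricted to a class $\cC$ and $\B$ to a class $\cD$, we write
$\CSP(\cC,\cD)$ for the problem of deciding whether a solution exists and
$\NCSP(\cC,\cD)$ for the problem of counting solutions. A dash stands for the
absence of a restriction. All classes in this paper have bounded arity.

For a fixed right-hand structure, the decision problem was classified by
Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk17}, and the exact counting problem
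by Bulatov~\cite{Bulatov13} and by Dyer and Richerby~\cite{DR13}. For
restrictions of the left-hand structure the relevant parameter is treewidth.
Dalmau, Kolaitis, and Vardi~\cite{DKV02} solved $\CSP(\cC,-)$ in polynomial time
whenever the cores of the members of $\cC$ have bounded treewidth, and
Grohe~\cite{Grohe07} proved W[1]-hardness for every other recursively enumerable
class. Exact counting requires more. It takes polynomial time if the members of
$\cC$ themselves have bounded treewidth~\cite{FG04}, and Dalmau and
Jonsson~\cite{DJ04} proved that it is \#W[1]-hard otherwise.

Approximate counting lies between these two problems. Here one looks for a fully
polynomial randomised approximation scheme (FPRAS), or at least a
fixed-parameter tractable one (FPTRAS). The results above leave undecided the
classes that have unbounded treewidth but cores of bounded treewidth, for
instance all classes of bipartite graphs of unbounded treewidth. Bulatov and
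\v{Z}ivn\'y~\cite{BZ20} ruled out an FPTRAS for classes that contain all
\emph{fan-grids}, which are grids with many leaves attached at twelve prescribed
vertices. It follows that bounded treewidth is the dividing line for
minor-closed classes. They left open whether it is the dividing line for all
classes.

Later work of Arenas, Croquevielle, Jayaram, and Riveros~\cite{ACJR21} and of
Focke, Goldberg, Roth, and \v{Z}ivn\'y~\cite{FGRZ25} gave treewidth dichotomies
for approximately counting answers to conjunctive queries. There only the
underlying graph or hypergraph of the query is restricted. Such a class of
queries contains cores of large treewidth as soon as its treewidth is unbounded,
so those dichotomies do not address the question of~\cite{BZ20}.

\paragraph*{Our Contribution}
We answer the question of Bulatov and \v{Z}ivn\'y in the negative. Our main
result (Theorem~\ref{thm:main}) is an FPRAS for $\NCSP(\cT,-)$, where $\cT$ is a
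class of planar bipartite graphs of unbounded treewidth. The $k$th graph in
$\cT$ is a subdivided $(k\times k)$-grid in which the edges of one Hamiltonian
path have been given many parallel copies. In a typical homomorphism, these
copies force the images of the grid vertices to have a large common
neighbourhood. The remaining edges are responsible for the large treewidth, but
we show that they reduce the number of homomorphisms by a factor of at most
$|B|^2$, whatever the value of $k$. They can therefore be handled by rejection
sampling.

This is not a peculiarity of grids. Theorem~\ref{thm:extension} shows that,
for structures without repeated entries, any class whose cores have bounded
treewidth can be made approximable by enlarging its members while keeping their
cores. Thus the only obstruction to approximate counting that survives
enlargement is the one that Grohe found for the decision problem.

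It is then natural to ask which closure properties restore the dichotomy. We show
that closure under subgraphs is enough. So is closure under induced subgraphs,
for classes of bounded degree or with an excluded minor
(Theorem~\ref{thm:hard} and Corollary~\ref{cor:closed}). As noted
in~\cite{BZ20}, for minor-closed classes hardness can also be derived from the
decision problem. This is no longer so here. For example, the bipartite graphs
of maximum degree three form a subgraph-closed class that has an easy decision
problem and contains no fan-grid.

Our counting inequalities use familiar tools: the convexity argument behind
dependent random choice~\cite{FS11} and the positive semidefinite case of the
Blakley--Roy inequality~\cite{BR65}. H\"older's inequality has been applied to
graphs with many duplicated vertices before, notably by Conlon and
Lee~\cite{CL21} in their work on Sidorenko's conjecture. The hardness proof
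borrows from~\cite{BZ20} the idea of amplifying the intended homomorphisms by
pendant gadgets. We use pendant paths of different lengths, which can play the
part of arbitrarily many colours while the target structure stays of polynomial
size.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. For matrices, $\|M\|$ is the spectral norm
and $M\circ M'$ is the entrywise product. Every entry of $M$ is at most $\|M\|$,
and $0\le M\le M'$ entrywise implies $\|M\|\le\|M'\|$.

\subsection{Relational Structures and Homomorphisms}

A \emph{structure} $\A$ over a finite signature $\tau$ consists of a finite
non-empty universe $A$ and a relation $Q^\A$ on $A$, of the prescribed arity,
for each $Q\in\tau$. Its size $\|\A\|$ is $|\tau|+|A|$ plus the total length of
its tuples. A \emph{homomorphism} from $\A$ to $\B$ is a map $A\to B$ that sends
$Q^\A$ into $Q^\B$ for every $Q$, and $\hom(\A,\B)$ is the number of
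homomorphisms. Graphs are structures with one symmetric binary relation. They
have no loops unless we say so, and a vertex with a loop counts as its own
neighbour.

A \emph{substructure} is obtained by deleting tuples and elements. It is
\emph{spanning} if no element is deleted. A structure is \emph{simple} if none
of its tuples has a repeated entry. Two structures are \emph{homomorphically
equivalent} if each has a homomorphism to the other. The \emph{core} of $\A$ is
a smallest substructure that is homomorphically equivalent to $\A$.

\subsection{Treewidth and Minors}

A graph has \emph{treewidth} at most $w$ if one can add edges to it and order
its vertices so that the earlier neighbours of each vertex form a clique of size
at most $w$. For the equivalent definition by tree decompositions, and for
minors, see~\cite{Diestel}. The $(k\times k)$-grid has treewidth $k$ for $k\ge2$.

In the \emph{Gaifman graph} $G(\A)$, two distinct elements of $A$ are adjacent
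if they occur together in a tuple. The treewidth of $\A$ is that of $G(\A)$, and
$G(\cC)$ is the class of Gaifman graphs of members of $\cC$, up to isomorphism.
The core has the least treewidth among all structures homomorphically equivalent
to $\A$. A class has \emph{bounded treewidth modulo homomorphic equivalence} if
the cores of its members have bounded treewidth.

Every planar graph is a minor of a grid, and a minor of maximum degree three is
a topological minor~\cite{Diestel}. The Excluded Grid Theorem therefore has the
following form.

\begin{theorem}[\cite{RS86}]\label{thm:grid}
If $L$ is a planar graph of maximum degree three, then every graph of
sufficiently large treewidth has a subgraph that is a subdivision of $L$.
\end{theorem}

A \emph{$k$-wall} is a subdivision of the graph on $[k]\times[k]$ that has all
edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i+j$
even.\footnote{The definition in~\cite{AAKST21} differs along the boundary. This
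is immaterial, as a large wall in that sense has an induced $k$-wall in ours.}
The next result is due to Aboulker, Adler, Kim, Sintiari, and Trotignon for
excluded minors and to Korhonen for bounded degree.

\begin{theorem}[\cite{AAKST21,Korhonen23}]\label{thm:induced}
Suppose that a class of graphs of unbounded treewidth has bounded degree or
excludes a minor. Then for every $k$ some member of the class contains a
$k$-wall, or the line graph of a $k$-wall, as an induced subgraph.
\end{theorem}

\section{Counting CSP}

\subsection{Decision and Exact Counting}

For a class $\cC$ of structures we consider the following problem.
\begin{description}\setlength{\itemsep}{0pt}
\item[Name:] $\NCSP(\cC,-)$
\item[Input:] A structure $\A\in\cC$ and a structure $\B$ of the same signature.
\item[Output:] $\hom(\A,\B)$.
\end{description}
The problem $\CSP(\cC,-)$ asks whether this number is positive. The prefix $p$-
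indicates that $\|\A\|$ is the parameter, so that a fixed-parameter algorithm
runs in time $f(\|\A\|)\cdot\|\B\|^{O(1)}$ for a computable $f$.

\begin{theorem}[\cite{Grohe07}]\label{thm:grohe}
If a recursively enumerable class $\cC$ of bounded arity does not have bounded
treewidth modulo homomorphic equivalence, then $p$-$\CSP(\cC,-)$ is W[1]-hard.
\end{theorem}

\begin{theorem}[\cite{FG04,DJ04}]\label{thm:exact}
Let $\cC$ be a recursively enumerable class of bounded arity. If $\cC$ has
bounded treewidth, then $\NCSP(\cC,-)$ is solvable in polynomial time. Otherwise
$p$-$\NCSP(\cC,-)$ is \#W[1]-hard.
\end{theorem}

\subsection{Approximate Counting}

A \emph{randomised approximation scheme} receives $\A$, $\B$ and $\ve\in(0,1)$.
With probability at least $3/4$, it returns an integer that differs from
$\hom(\A,\B)$ by at most $\ve\hom(\A,\B)$. It is an \emph{FPRAS} if its running
time is polynomial in $\|\A\|$, $\|\B\|$ and $1/\ve$. It is an
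\emph{FPTRAS}~\cite{AR02} if its running time is a computable function of
$\|\A\|$ times such a polynomial.

As in~\cite{BZ20}, the lower bounds assume that \emph{FPT $\ne$ W[1] under
randomised reductions}. By this we mean that no W[1]-hard problem has a
randomised fixed-parameter algorithm with bounded error. The assumption implies
FPT $\ne$ \#W[1].

Bulatov and \v{Z}ivn\'y call $\cC$ a \emph{fan class} if it has bounded treewidth
or $G(\cC)$ contains every fan-grid. We will not need the exact definition of
these graphs.

\begin{theorem}[\cite{BZ20}]\label{thm:bz}
Suppose that FPT $\ne$ W[1] under randomised reductions. For a recursively
enumerable fan class $\cC$ of bounded arity, the existence of a polynomial-time
algorithm, of an FPRAS, and of an FPTRAS for $\NCSP(\cC,-)$ are each equivalent
to $\cC$ having bounded treewidth.
\end{theorem}

\subsection{Main Results}
\label{sec:results}

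For $k\ge2$, take the $(k\times k)$-grid and the Hamiltonian path that traverses
it row by row. Replace every edge of this path by $k^4$ parallel edges, and then
subdivide every edge of the resulting multigraph once. Call this graph $T_k$,
and let $\cT=\{T_k\mid k\ge2\}$. The graph $T_k$ is connected, planar and
bipartite. It has $O(k^6)$ vertices, and its treewidth is at least $k$.

\begin{theorem}[\textbf{Main}]\label{thm:main}
The class $\cT$ has unbounded treewidth, and $\NCSP(\cT,-)$ admits an FPRAS.
\end{theorem}

Hence the equivalences of Theorem~\ref{thm:bz} fail for general classes. By
Theorem~\ref{thm:exact}, the class $\cT$ also separates approximate from exact
counting, unless FPT $=$ \#W[1].

Call a class $\cC^*$ an \emph{extension} of $\cC$ if every $\A\in\cC$ is a
substructure of a homomorphically equivalent structure $\A^*\in\cC^*$, in such a
way that $G(\A)$ is an induced subgraph of $G(\A^*)$.

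\begin{theorem}\label{thm:extension}
Let $\cC$ be a recursively enumerable class of simple structures of bounded
arity.
\begin{enumerate}
\item If $\cC$ has bounded treewidth modulo homomorphic equivalence, then it has
a recursively enumerable extension $\cC^*$ of bounded arity such that
$\NCSP(\cC^*,-)$ admits an FPRAS.
\item Otherwise, provided that FPT $\ne$ W[1] under randomised reductions, no
recursively enumerable extension of bounded arity admits an FPTRAS.
\end{enumerate}
\end{theorem}

Our lower bound rests on the following graphs. Let $F$ be a cubic graph whose
edges are named $1,\dots,m$, and put $t=20m$. Informally, a comb is a subdivision
of $F$ in which edge $e$ is marked by many pendant paths of length $e$.
Formally, a \emph{comb over $F$} is any graph built in two steps.
\begin{itemize}
\item Take disjoint paths $P_1,\dots,P_m$, called \emph{spines}, and label the
two ends of $P_e$ with the two endpoints of $e$. For each vertex $v$ of $F$,
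either identify the three ends labelled $v$ or join them by a triangle.
\item Attach at least $50m^4$ \emph{teeth} to each $P_e$. A tooth of $P_e$ is a
new path with $e$ edges, one end of which is its \emph{root}. The root is either
identified with a vertex of $P_e$ or joined to two consecutive vertices of
$P_e$. In the second case the tooth is \emph{triangular}. No vertex of $P_e$ is
used for two teeth, and every vertex used is at distance at least $t$ along
$P_e$ from both ends.
\end{itemize}
Nothing else is required of the lengths of the spines or the positions of the
teeth. We call $\cC$ a \emph{comb class} if it has bounded treewidth or $G(\cC)$
contains combs over cubic graphs of arbitrarily large treewidth.

\begin{theorem}\label{thm:hard}
Suppose that FPT $\ne$ W[1] under randomised reductions. For a recursively
enumerable comb class $\cC$ of bounded arity the following are equivalent:
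\begin{enumerate}
\item $\NCSP(\cC,-)$ can be solved in polynomial time.
\item $\NCSP(\cC,-)$ has an FPRAS.
\item $p$-$\NCSP(\cC,-)$ has an FPTRAS.
\item For some integer $c$, a randomised fixed-parameter algorithm approximates
$p$-$\NCSP(\cC,-)$ within a factor of $|B|^c$ with probability at least $3/4$.
\item The treewidth of $\cC$ is bounded.
\end{enumerate}
\end{theorem}

Comb classes and fan classes are incomparable, and both include all minor-closed
classes. The advantage of combs is that much weaker closure properties produce
them.

\begin{corollary}\label{cor:closed}
Let $\cC$ be a recursively enumerable class of bounded arity such that
\begin{itemize}
\item[(a)] $G(\cC)$ is closed under subgraphs, or
\item[(b)] $G(\cC)$ is closed under induced subgraphs, and has bounded degree or
excludes a minor.
\end{itemize}
Then $\cC$ is a comb class, and so Theorem~\ref{thm:hard} applies to it.
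\end{corollary}

\begin{proof}
We may assume that $\cC$ has unbounded treewidth. Planar cubic graphs have
unbounded treewidth, so it suffices to find in $G(\cC)$ a comb over any given
planar cubic graph $F$. Build $L_0$ like a triangle-free comb over $F$, but give
every tooth $m+1$ edges, and choose the roots pairwise non-adjacent and at
distance more than $t$ from the ends of the spines. By Theorem~\ref{thm:grid},
every graph of sufficiently large treewidth contains a subdivision $L_1$ of
$L_0$. If we cut the teeth back to their prescribed lengths, by deleting
vertices, then $L_1$ becomes a comb over $F$. The same is true of the line graph
of $L_1$. This proves the claim in case~(a).

In case (b), Theorem~\ref{thm:induced} shows that $G(\cC)$ contains a $k$-wall
$W$, or its line graph, for $k$ as large as we like. If it contains the line
graph, choose $L_1\subseteq W$. The line graph of $L_1$ is an induced subgraph
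of that of $W$, and we are done.

Suppose that $W\in G(\cC)$. Keep the odd rows of $W$. In each even row $i$, keep
only the pairs $(i,j),(i,j+1)$ with $j\equiv 2i\pmod 8$. Keep also the vertices
that subdivide edges between kept vertices. The resulting induced subgraph $W'$
contains a wall of order $\Omega(k)$ and has no two adjacent vertices of degree
three. Choose $L_1\subseteq W'$. An edge of $W'$ that joins two vertices of $L_1$
but is not in $L_1$ has an end of degree at most two in $W'$. That end is a leaf
of $L_1$. Cutting back the teeth deletes all leaves of $L_1$, so the resulting
comb is induced in $W'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We delete edges from $T_k$ until its treewidth is two
(Section~\ref{sec:skeleton}), and show that this multiplies the number of
homomorphisms to any $\B$ by at most $|B|^2$ (Section~\ref{sec:weights}). The
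FPRAS follows in Section~\ref{sec:pieces}.

\subsection{Construction}
\label{sec:skeleton}

A \emph{skeleton} of $\A$ is a spanning substructure $\A'$ such that
\[
\hom(\A',\B)\le|B|^2\hom(\A,\B)\qquad\text{for every structure }\B.
\]
The next lemma is the standard Monte Carlo method (see, e.g.,~\cite{KLM89}).

\begin{lemma}\label{lem:sample}
For every fixed $w$ there is an FPRAS for $\hom(\A,\B)$ on inputs in which $\A$
is given together with a skeleton $\A'$ of treewidth at most $w$.
\end{lemma}

\begin{proof}
Dynamic programming over a tree decomposition counts, in polynomial time, the
homomorphisms from $\A'$ to $\B$ that extend a given partial map. So we can
compute $Z'=\hom(\A',\B)$. If $Z'=0$, we return $0$. Otherwise we can sample
these homomorphisms uniformly, one element at a time. A sample is a homomorphism
from $\A$ with probability $\rho=\hom(\A,\B)/Z'\ge|B|^{-2}$.

Let $\hat\rho$ be the proportion of successes among
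$\lceil32|B|^2/\ve^2\rceil$ independent samples. By Chebyshev's inequality,
$|\hat\rho-\rho|\le\ve\rho/2$ with probability at least $7/8$. We return the
integer nearest to $\hat\rho Z'$. Since $\rho Z'$ is an integer, rounding at most
doubles the error. All the random choices can be simulated with polynomially
many fair coins, up to total variation distance $1/8$.
\end{proof}

Put $s=k^2$, $R=k^4$ and $m=(k-1)^2$. Let $u_1,\dots,u_s$ be the grid vertices
of $T_k$, in the order of the Hamiltonian path. For each $i<s$, the vertices
$u_i$ and $u_{i+1}$ have $R$ common neighbours of degree two. The remaining $m$
vertices subdivide the grid edges that are not on the path, and we call them
\emph{light}. Let $T_k'$ be obtained by deleting, at each light vertex, either
one of its two edges. Then $T_k'$ is a chain of copies of $K_{2,R}$ with some
leaves attached, so its treewidth is two.

\subsection{Weights of Homomorphisms}
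\label{sec:weights}

\begin{lemma}\label{lem:planar}
$T_k'$ is a skeleton of $T_k$.
\end{lemma}

\begin{proof}
Let $\B$ have one binary relation and $n$ elements. Discarding every pair whose
reverse is absent from the relation changes neither count. We may thus assume
that $\B$ is a graph, possibly with loops. Let $N(x)$ be the neighbourhood of
$x$ and $\Delta=\max_x|N(x)|$. If $\Delta=0$, both counts vanish, so assume
$\Delta>0$. Define matrices $K$ and $P$, indexed by $B$, by
\[
K(x,x')=\frac{|N(x)\cap N(x')|}{\Delta},\qquad P(x,x')=K(x,x')^R.
\]
As $K$ is a Gram matrix, $P$ is positive semidefinite by the Schur product
theorem. Let $\Lambda$ be the largest eigenvalue of $P$. Since $P$ is
non-negative, $\Lambda$ has a non-negative unit eigenvector $\vf$. Some diagonal
entry of $P$ equals $1$, so $\Lambda\ge1$.

For $\bx=(x_1,\dots,x_s)\in B^s$, put
\[
\omega(\bx)=\prod_{i<s}P(x_i,x_{i+1}),\qquad
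\gamma(\bx)=\frac{|N(x_1)\cap\dots\cap N(x_s)|}{\Delta},
\]
and let $D=\Delta^{R(s-1)+m}$. Suppose that $u_i$ is mapped to $x_i$ for all $i$.
A light vertex then has at most $\Delta$ possible images in a homomorphism from
$T_k'$, and at least $\Delta\gamma(\bx)$ in a homomorphism from $T_k$. Hence
\begin{align}
\hom(T_k',\B)&\le D\sum_{\bx}\omega(\bx)
=D\,\mathbf 1^{\top}P^{s-1}\mathbf 1\le Dn\Lambda^{s-1},\label{eq:upper}\\
\hom(T_k,\B)&\ge D\sum_{\bx}\omega(\bx)\gamma(\bx)^m.\label{eq:lower}
\end{align}
Since $\vf^\top P^{s-1}\vf=\Lambda^{s-1}$, the numbers
$\mu(\bx)=\vf(x_1)\omega(\bx)\vf(x_s)/\Lambda^{s-1}$ form a probability
distribution on $B^s$. We bound the mean of $\gamma$ under $\mu$ by means of
\[
\Theta=\sum_{x,x'\in B}\vf(x)\vf(x')K(x,x')^{R+1}.
\]

\medskip\noindent
{\bf Claim 1.} $\Theta\ge\Lambda n^{-1/R}$.

\medskip\noindent
{\bf Proof of Claim 1.}
We have $\sum_{x,x'}\vf(x)\vf(x')\le n$ by the Cauchy--Schwarz inequality. So
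H\"older's inequality gives
\[
\Lambda=\sum_{x,x'}\vf(x)\vf(x')K(x,x')^R\le\Theta^{R/(R+1)}n^{1/(R+1)}.
\]
Thus $\Theta\ge\Lambda^{1+1/R}n^{-1/R}$, and $\Lambda\ge1$.
{\bf (End of proof of Claim 1.)}

\medskip\noindent
{\bf Claim 2.} $\Ex_\mu[\gamma]\ge(\Theta/\Lambda)^{s-1}$.

\medskip\noindent
{\bf Proof of Claim 2.}
For $y\in B$, let $P_y$ and $\vf_y$ be the restrictions of $P$ and $\vf$ to the
index set $N(y)$. Form the direct sums $\widehat P=\bigoplus_yP_y$ and
$\psi=\Delta^{-1/2}\bigoplus_y\vf_y$. A sequence of vertices lies in $N(y)$
exactly when $y$ is a common neighbour of its entries. Therefore
\[
\psi^\top\psi=\sum_x\vf(x)^2\frac{|N(x)|}{\Delta}\le1,\qquad
\psi^\top\widehat P\psi=\Theta,\qquad
\psi^\top\widehat P^{\,s-1}\psi=\Lambda^{s-1}\Ex_\mu[\gamma].
\]
The matrix $\widehat P$ is positive semidefinite. Expand $\psi$ in an orthonormal
basis of its eigenvectors. Let $\xi$ be the random variable that takes each
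eigenvalue with probability equal to the squared coefficient of its eigenvector,
and takes the value $0$ with the remaining probability $1-\psi^\top\psi$. Then
$\xi\ge0$ and $\Ex[\xi^j]=\psi^\top\widehat P^j\psi$ for $j\ge1$. The claim is
Jensen's inequality $\Ex[\xi^{s-1}]\ge\Ex[\xi]^{s-1}$.
{\bf (End of proof of Claim 2.)}

\medskip
The entries of $\vf$ are at most $1$, so $\omega(\bx)\ge\Lambda^{s-1}\mu(\bx)$.
By~\eqref{eq:lower}, Jensen's inequality and the two claims,
\[
\hom(T_k,\B)\ge D\Lambda^{s-1}\Ex_\mu[\gamma]^m
\ge D\Lambda^{s-1}n^{-m(s-1)/R}\ge D\Lambda^{s-1}/n,
\]
because $m(s-1)\le R$. Comparing this with~\eqref{eq:upper} proves the lemma.
\end{proof}

\subsection{Putting the Pieces Together}
\label{sec:pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $(k\times k)$-grid is a minor of $T_k$, so $\cT$ has unbounded treewidth. In
any copy of $T_k$, the light vertices are the vertices of degree two whose
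neighbourhood differs from that of every other vertex. We can therefore find
them and construct $T_k'$ in polynomial time. By Lemma~\ref{lem:planar},
Lemma~\ref{lem:sample} applies with $w=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:extension}}
\label{sec:extension}

Given $\A$, we introduce a new representative for each element of its core. Each
element of $\A$ is tied to the representative of its image in the core by many
parallel copies of a gadget. The gadget is itself built in the same way from the
later elements of the core, so the construction is indexed by words.

\subsection{Construction}

Let $\A$ be a simple structure with universe $[k]$. Let $\bC$ be a copy of its
core with universe $[p]$, and let $\pi\colon\A\to\bC$ be a homomorphism. Note
that $\bC$ is simple. Suppose that $\bC$ has treewidth at most $w$. We number its
elements so that, in some supergraph $\widehat G$ of $G(\bC)$ on $[p]$, the
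smaller neighbours of every vertex form a clique of size at most $w$.

Put $R=kp$ and $\Gamma=\{0\}\cup([k]\times[R])$. For letters of $\Gamma$ define
$J(0)=\{0\}$ and $J((u,r))=\{0,u\}$. Let $U$ be the set of all pairs
$(\alpha,u)$, where $\alpha\in\Gamma^{i-1}$ for some $i\in[p]$ and
$u\in\{0,\dots,k\}$. We call $\alpha$ the \emph{word} and $i$ the \emph{level} of
such a pair. For $\gamma\in\Gamma^p$, $i\in[p]$ and $0\le j\le p$, put
\[
X_i^j(\gamma)=\{\gamma_1\cdots\gamma_{i-1}\}\times
\begin{cases}
\{0,\dots,k\}&\text{if $i\le j$ and $\gamma_1=\dots=\gamma_i=0$,}\\
J(\gamma_i)&\text{otherwise.}
\end{cases}
\]
The structure $\bS_j$ has universe $U$ and relations
\[
Q^{\bS_j}=\bigcup_{\gamma\in\Gamma^p}\ \bigcup_{(i_1,\dots,i_a)\in Q^{\bC}}
X_{i_1}^j(\gamma)\times\dots\times X_{i_a}^j(\gamma).
\]
Thus $\bS_0\subseteq\bS_1\subseteq\dots\subseteq\bS_p$, and the map that sends an
element to its level is a homomorphism from $\bS_p$ to $\bC$. Identify $u\in A$
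with $(0^{\pi(u)-1},u)\in U$, and let $\A^+$ be $\bS_0$ together with the tuples
of $\A$.

\begin{lemma}\label{lem:shape}
The structure $\A^+$ is a spanning substructure of $\bS_p$ and is
homomorphically equivalent to $\A$. The graph $G(\A)$ is an induced subgraph of
$G(\A^+)$. The treewidth of $\bS_0$ is at most $2w+1$.
\end{lemma}

\begin{proof}
Every tuple of $\A$ arises in $\bS_p$ from $\gamma=0^p$. Hence
$\A\subseteq\A^+\subseteq\bS_p\to\bC\to\A$, which proves the first statement.

Suppose that distinct $u,u'\in A$ occur in a tuple of $\bS_0$ that arises from
$\gamma$. As $\bC$ is simple, their levels differ, say $i=\pi(u)<\pi(u')$. The
word of $u'$ is a prefix of $\gamma$, so $\gamma_i=0$. But then $X_i^0(\gamma)$
consists of $(0^{i-1},0)$ only and does not contain $u$. This contradiction
proves the second statement.

For the third, join two distinct elements of $U$ if, for some $\gamma$, they lie
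in sets $X_i^0(\gamma)$ and $X_{i'}^0(\gamma)$ with $i,i'$ equal or adjacent in
$\widehat G$. This gives a supergraph of $G(\bS_0)$. Order $U$ by level, with
the elements $(\alpha,0)$ first within each level. Consider $(\alpha,u)$ of
level $i$, and choose $\gamma$ extending $\alpha$ with $u\in J(\gamma_i)$. The
earlier neighbours of $(\alpha,u)$ are the element $(\alpha,0)$, if $u\ne0$, and
the members of the sets $X_{i'}^0(\gamma)$ with $i'<i$ adjacent to $i$ in
$\widehat G$. Indeed, these sets depend on $\alpha$ only. Each of them has at
most two elements, so the earlier neighbours form a clique of size at most
$2w+1$.
\end{proof}

\subsection{Weights of Homomorphisms}

\begin{lemma}\label{lem:sets}
Let $(F_b)_{b\in B}$ be finite sets, where $|B|=n$, and let $k,R\ge1$ be
integers. Then
\[
\sum_{b_0,\dots,b_k}|F_{b_0}|\prod_{u=1}^k|F_{b_0}\cap F_{b_u}|^R
\le n^{k/R}\sum_{b_0,\dots,b_k}\Big|\bigcap_{u=0}^kF_{b_u}\Big|
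\prod_{u=1}^k|F_{b_0}\cap F_{b_u}|^R.
\]
\end{lemma}

\begin{proof}
We compare the two sums for a fixed $b_0$ with $F_{b_0}\ne\emptyset$. Put
$\rho_b=|F_{b_0}\cap F_b|/|F_{b_0}|$ and $W=\sum_b\rho_b^R$. Then $W\ge1$,
because $\rho_{b_0}=1$. After division by $|F_{b_0}|^{kR+1}$, the sum on the left
is $W^k$. With $y$ uniform in $F_{b_0}$, the sum on the right becomes
\[
\Ex_y\Big[\Big(\sum_{b:\,y\in F_b}\rho_b^R\Big)^k\Big]
\ge\Big(\sum_b\rho_b^{R+1}\Big)^k
\ge\big(W^{1+1/R}n^{-1/R}\big)^k\ge n^{-k/R}W^k,
\]
by Jensen's inequality and the power mean inequality.
\end{proof}

\begin{lemma}\label{lem:general}
$\bS_0$ is a skeleton of $\A^+$.
\end{lemma}

\begin{proof}
Let $|B|=n$. We show that, for every $j\in[p]$,
\begin{equation}\label{eq:step}
\hom(\bS_{j-1},\B)\le n^{k/R}\hom(\bS_j,\B).
\end{equation}
Since $R=kp$, this gives
$\hom(\bS_0,\B)\le n\hom(\bS_p,\B)\le n\hom(\A^+,\B)$.

Call an element \emph{free} if its word has the prefix $0^{j-1}$. The free
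elements are $x_u=(0^{j-1},u)$ for $0\le u\le k$ and, for each $\delta\in\Gamma$,
the set $Y_\delta$ of elements whose word has the prefix $0^{j-1}\delta$. (For
$j=p$ the sets $Y_\delta$ are empty.) Fix a map $\psi$ from the non-free elements
to $B$. We compare the numbers of its extensions to homomorphisms from
$\bS_{j-1}$ and from $\bS_j$.

If $\gamma$ does not have the prefix $0^{j-1}$, then the tuples arising from
$\gamma$ are the same in both structures and contain no free element. We may
assume that $\psi$ preserves them, as otherwise both numbers are zero. If
$\gamma$ has the prefix $0^{j-1}\delta$, then the sets $X_i^{j-1}(\gamma)$ and
$X_i^j(\gamma)$ are as follows.
\begin{itemize}
\item For $i<j$ they coincide, consist of non-free elements, and do not depend
on $\gamma$.
\item For $i>j$ they coincide and lie in $Y_\delta$. Changing the $j$th letter
of all words to $0$ identifies $Y_\delta$ with $Y_0$ and respects these sets.
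\item For $i=j$ they equal $\{x_u\mid u\in J(\delta)\}$, except that
$X_j^j(\gamma)=\{x_0,\dots,x_k\}$ when $\delta=0$.
\end{itemize}

For $b\in B$, let $F_b$ be the set of maps $Y_0\to B$ that, together with $\psi$
and $x_0\mapsto b$, preserve all tuples of $\bS_{j-1}$ arising from words
$\gamma$ with the prefix $0^j$. Now map $x_u$ to $b_u$ for $0\le u\le k$. The
sets $Y_\delta$ can then be mapped independently of each other. Moreover, every
tuple contains at most one of the $x_u$, since $\bC$ is simple. So the number of
admissible maps on $Y_{(u,r)}$ is $|F_{b_0}\cap F_{b_u}|$ for both structures. On
$Y_0$ it is $|F_{b_0}|$ for $\bS_{j-1}$, and $|F_{b_0}\cap\dots\cap F_{b_k}|$ for
$\bS_j$. The numbers of extensions of $\psi$ are therefore the two sums in
Lemma~\ref{lem:sets}. Summing over $\psi$ gives~\eqref{eq:step}.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
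(1) Let $w$ bound the treewidth of the cores of members of $\cC$. Fix the choices
in the construction, so that $\A\mapsto(\A^+,\bS_0)$ is a computable map on the
simple structures whose core has treewidth at most $w$. By
Lemmas~\ref{lem:sample}, \ref{lem:shape} and~\ref{lem:general}, it only remains
to make sure that an algorithm can find a skeleton. We do this by padding.

Call an element \emph{isolated} if it occurs in no tuple. Deleting such an
element divides the number of homomorphisms to $\B$ by $|B|$, both for a
structure and for its skeleton. Suppose that we are given a copy of $\A^+$ with
its isolated elements deleted. We go through the simple structures of the same
signature whose core has treewidth at most $w$, in order of size. To each we
apply the construction and delete the isolated elements, until the result is
isomorphic to the given structure. The isomorphism provides a skeleton of
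treewidth at most $2w+1$. The search stops at $\A$ at the latest, so it takes
time at most $f(\|\A\|)$ for a computable function $f$.

Let $\A^*$ be $\A^+$ with $f(\|\A\|)$ new isolated elements, and let
$\cC^*=\{\A^*\mid\A\in\cC\}$. This is a recursively enumerable extension of
$\cC$ with the same signatures. The search takes time polynomial in $\|\A^*\|$,
so Lemma~\ref{lem:sample} gives an FPRAS.

(2) The cores of an extension include the cores of $\cC$, and an FPTRAS decides
with bounded error whether a homomorphism exists. So the statement follows from
Theorem~\ref{thm:grohe}.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}
\label{sec:hard}

We reduce from a decision CSP whose variables are the edges of a cubic graph $F$.
For each variable $e$ and each value $a$, the target graph has a dense part that
we call a home. The teeth of $P_e$ make this spine visit a home of $e$, and so
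select a value. Travelling between homes is costly, and the cost is least when
the selected values satisfy all constraints.

\subsection{Construction}

Let $F$ be a cubic graph with edge set $[m]$, so that $m\ge6$, and let $t=20m$.
The structure $\mathbf E_F$ has universe $[m]$ and, for each pair $e<f$ of edges
with a common endpoint, a separate binary relation $\{(e,f)\}$. Let $\bI$ be a
structure of the same signature with universe $[n]$. A homomorphism
$\mathbf E_F\to\bI$ is thus an assignment of values to the edges of $F$ that
satisfies one binary constraint for each pair of adjacent edges.

Let $L$ be a comb over $F$. Let $b$ be the least integer with $b\ge32^{|E(L)|}$
and $b^{m^2}\ge2n^2$, and put
\[
\lambda=b^{m^2},\qquad q_e=b^{2m-e},\qquad g_e=q_e^{\,e}=b^{e(2m-e)}\le\lambda
\qquad(e\in[m]).
\]
We define a graph $H$ that has a loop at every vertex.

\begin{itemize}
\item For every $e\in[m]$ and $a\in[n]$ there is a \emph{home} $H_{e,a}$, which
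we also call an \emph{$e$-home}. It consists of \emph{layers} $0,\dots,e$. Layer
$j$ has $\lambda q_e^{2j}$ vertices, and layer $0$ is a clique. For each $j<e$,
divide layer $j$ into $q_e^{2j+1}$ \emph{blocks} of size $\lambda/q_e$, and
divide layer $j+1$ into the same number of parts of size $\lambda q_e$. Join the
$i$th block completely to the $i$th part, for every $i$.
\item There is a vertex $(v,\sigma)$, called a \emph{hub}, for every vertex $v$
of $F$ and every assignment $\sigma$ to the three edges at $v$ that satisfies the
three constraints between them. For each edge $e$ at $v$, a path with $t$ edges
links this hub to a vertex in layer $0$ of $H_{e,\sigma(e)}$. The inner vertices
of these paths are new, and different paths end at different vertices of the
homes. This is possible because at most $2n^2\le\lambda$ paths lead to each home.
\end{itemize}

Vertices outside the homes are \emph{thin}, and so are edges and loops with a
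thin end. A thin vertex has at most four neighbours, itself included. Each layer
has at most $\lambda^3$ vertices. Both $n$ and $m(m+1)+2mt$ are at most
$\lambda^{1/2}$, so
\begin{equation}\label{eq:size}
|V(H)|\le m(m+1)n\lambda^3+2mtn^3\le\lambda^4.
\end{equation}
Also, $\lambda$ is at most a computable function of $L$ times $n^2$.

\subsection{Weights of Homomorphisms}

We first show that teeth of length $e$ prefer $e$-homes. Let $h_e(x)$ be the
number of walks with $e$ steps in $H$ that start at $x$.

\begin{lemma}\label{lem:teeth}
For all $e\in[m]$ and $x\in V(H)$ we have $h_e(x)\le4^e\lambda^eg_e$. If $x$ is
not in an $e$-home, then $h_e(x)\le4^e\lambda^eg_e/b$.
\end{lemma}

\begin{proof}
Distinct homes are at distance at least $2t>2m$. So at most one home is within
distance $e$ of $x$. Let it be an $f$-home, with $f$ arbitrary if there is none.
A step of a walk goes to the next layer, goes to the previous layer, stays
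within layer $0$, or is of none of these kinds. From any vertex there are at
most $\lambda q_f$, $\lambda/q_f$, $\lambda$ and $4$ steps of the four kinds,
respectively.

There are $4^e$ sequences of kinds. In a sequence that is realised by a walk, the
steps of the first kind outnumber those of the second by at most $\min(e,f)$.
Each sequence is therefore realised by at most
\[
\lambda^eq_f^{\min(e,f)}=\lambda^eb^{(2m-f)\min(e,f)}
\]
walks. As a function of $f\in[m]$, the integer $(2m-f)\min(e,f)$ strictly
increases up to $f=e$ and strictly decreases afterwards. So the bound equals
$\lambda^eg_e$ if $f=e$, and is at most $\lambda^eg_e/b$ otherwise. Finally, if
$x$ is thin, then the first step is of the fourth kind. This gives an additional
factor $4/\lambda\le1/b$.
\end{proof}

Let $M$ be the adjacency matrix of $H$. Write $M=M_0+M_1$, where $M_0$ records
the edges and loops inside homes and $M_1$ records the thin ones.

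\begin{lemma}\label{lem:norms}
For $i\in\{0,1\}$ we have $\|M_i\|\le16\lambda^{1-i}$ and
$\|M_i\circ M^2\|\le16\lambda^{2-i}$.
\end{lemma}

\begin{proof}
The symmetric matrix $M_1$ has row sums at most $4$, and the ends of a thin edge
have at most four common neighbours. Hence $\|M_1\|\le4$ and
$\|M_1\circ M^2\|\le16$.

The steps to the next layer form a direct sum of all-ones matrices of dimensions
$(\lambda/q_e)\times(\lambda q_e)$, and this has norm $\lambda$. So does its
transpose, and so does the matrix of the steps within layers $0$. The remaining
loops contribute at most $1$. Hence $\|M_0\|\le3\lambda+1\le4\lambda$.

Let $x,y$ be adjacent, possibly equal, vertices of an $e$-home. If $x$ is in layer
$j$ and $y$ in layer $j+1$, then every common neighbour other than $y$ is one of
the $\lambda/q_e$ neighbours of $y$ in layer $j$. If both are in layer $j$, they
have at most $\lambda+1$ common neighbours outside layer $j+1$. In layer $j+1$
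they have $\lambda q_e$ common neighbours if they share a block, and none
otherwise. Thus $M_0\circ M^2\le2\lambda M_0+D$ entrywise, where $D$ is a direct
sum of square matrices of order $\lambda/q_e$ with all entries $\lambda q_e$.
Since $\|D\|=\lambda^2$, we obtain $\|M_0\circ M^2\|\le9\lambda^2$.
\end{proof}

Suppose that $P_e$ has $\ell_e$ edges and $r_e$ teeth, of which $d_e$ are
triangular. Put
\[
X=\prod_{e=1}^m\lambda^{\ell_e+d_e}(\lambda^eg_e)^{r_e}.
\]

\begin{lemma}\label{lem:yes}
If there is a homomorphism from $\mathbf E_F$ to $\bI$, then
$\hom(L,H)\ge X\lambda^{-2mt-m}$.
\end{lemma}

\begin{proof}
Let $a\colon[m]\to[n]$ be such a homomorphism. Map the spine ends labelled $v$ to
the hub given by $v$ and the restriction of $a$ to the edges at $v$. The loop at
the hub takes care of a triangle on these ends. Map the first and the last $t$
edges of $P_e$ along the paths that lead to $H_{e,a(e)}$. Map the remaining
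$\ell_e-2t-1$ vertices of $P_e$, and the $d_e$ roots of its triangular teeth,
arbitrarily into layer $0$ of this home. Every root on $P_e$ now lies in that
layer. Each tooth can descend through the layers in
$(\lambda q_e)^e=\lambda^eg_e$ ways. This gives $X\lambda^{-m(2t+1)}$
homomorphisms.
\end{proof}

\begin{lemma}\label{lem:no}
If there is no homomorphism from $\mathbf E_F$ to $\bI$, then
$\hom(L,H)\le X\lambda^{-2mt-8m}$.
\end{lemma}

\begin{proof}
Given a homomorphism from $L$ to $H$, call a spine edge \emph{slow} if it is
mapped to a thin edge or loop. Call a tooth of $P_e$ \emph{stray} if its root is
not mapped into an $e$-home. The \emph{type} of the homomorphism consists of the
images of the spine ends, the set of slow edges and the set of stray teeth.
By~\eqref{eq:size} there are at most $\lambda^{8m}\prod_e2^{\ell_e+r_e}$ types.
Fix a type that occurs, with $s$ slow edges and $u$ stray teeth.

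\medskip\noindent
{\bf Claim 1.} The number of homomorphisms of this type is at most
\[
X\lambda^{-s}b^{-u}\prod_e16^{\ell_e}4^{er_e}.
\]

\noindent
{\bf Proof of Claim 1.}
Once the images of their ends are fixed, the spines with their teeth are mapped
independently. For $P_e$ the number of choices is an entry of a product of
matrices, taken in order along the spine. For a tooth, let
$\beta=4^e\lambda^eg_e/b$ if it is stray and $\beta=4^e\lambda^eg_e$ otherwise.
For a spine edge, let $i=1$ if it is slow and $i=0$ otherwise. The factors are as
follows.
\begin{itemize}
\item A spine edge that carries no triangular tooth contributes $M_i$.
\item A non-triangular tooth contributes a diagonal matrix. Its entry at $x$ is
$h_e(x)$ if the type allows $x$ as the image of the root, and $0$ otherwise. By
Lemma~\ref{lem:teeth} its norm is at most $\beta$.
\item A spine edge together with a triangular tooth contributes the matrix with
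entries $M_i(x,y)\sum_zM(x,z)M(z,y)h_e(z)$, where $z$ ranges over the images of
the root that the type allows. By Lemma~\ref{lem:teeth} this matrix is entrywise
at most $\beta\,(M_i\circ M^2)$.
\end{itemize}
An entry of the product is at most the product of the norms, and
Lemma~\ref{lem:norms} gives the claim.
{\bf (End of proof of Claim 1.)}

\medskip\noindent
{\bf Claim 2.} $\lambda^{-s}b^{-u}\le\lambda^{-2mt-17m}$.

\medskip\noindent
{\bf Proof of Claim 2.}
If all teeth of some spine are stray, then
$b^{-u}\le b^{-50m^4}=\lambda^{-50m^2}$. This is enough, since
$2mt+17m=40m^2+17m\le50m^2$.

Otherwise take a homomorphism of the given type. On each spine $P_e$ choose a
tooth that is not stray, and let $H_{e,a(e)}$ be the home that contains the image
of its root. Choose also a vertex of $P_e$ at which this tooth is attached. For
an endpoint $v$ of $e$, let $s_{v,e}$ be the number of slow edges of $P_e$
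between this vertex and the end labelled $v$. Then $s=\sum_{v,e}s_{v,e}$.

Contract each home to a point and discard the loops. This turns $H$ into a
bipartite graph between homes and hubs in which every edge has been replaced by a
path of length $t$. So a walk in $H$ between two distinct homes has at least $2t$
thin steps, and at least $4t$ unless some hub is linked to both homes.

Let $e,f$ be distinct edges at $v$. The two chosen roots are joined in $L$ by a
path that follows $P_e$ and $P_f$ through their ends labelled $v$ and has at most
three edges outside the spines. Hence
\[
s_{v,e}+s_{v,f}\ge2t-3.
\]
If the values $a(e)$ and $a(f)$ violate their constraint, then no hub is linked
to both homes, and the bound improves to $4t-3$. Adding the inequalities for the
three pairs at $v$ gives $\sum_es_{v,e}\ge3t-9/2$, and $\sum_es_{v,e}\ge4t-9/2$
if a constraint at $v$ is violated. By assumption $a$ violates some constraint.
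Since $F$ has $2m/3$ vertices,
\[
s\ge\frac{2m}{3}\Big(3t-\frac92\Big)+t=2mt+17m.
\]
{\bf (End of proof of Claim 2.)}

\medskip
We now sum over all types. Since
$\prod_e2^{\ell_e+r_e}16^{\ell_e}4^{er_e}\le32^{|E(L)|}\le\lambda$, we obtain
\[
\hom(L,H)\le X\lambda^{8m+1}\lambda^{-2mt-17m}\le X\lambda^{-2mt-8m}.\qedhere
\]
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Theorem~\ref{thm:exact} gives (5) $\Rightarrow$ (1), and the implications
(1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are immediate. Suppose
that (4) holds with constant $c$ and that $\cC$ has unbounded treewidth.

Let $\cF$ be the class of cubic graphs $F$, with edges named $1,\dots,m$ for
some $m>2c$, such that $G(\cC)$ contains a comb over $F$. It is decidable whether
a graph is a comb over $F$, so $\cF$ is recursively enumerable. It has unbounded
treewidth because $\cC$ is a comb class. The only endomorphism of $\mathbf E_F$
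is the identity, so $\mathbf E_F$ is its own core. Its Gaifman graph is the line
graph of $F$. If the line graph has a tree decomposition of width $w$, then
replacing each edge of $F$ by its two endpoints gives one of $F$ of width at most
$2w+1$. Hence the structures $\mathbf E_F$ with $F\in\cF$ have unbounded
treewidth, and
\[
p\text{-}\CSP(\{\mathbf E_F\mid F\in\cF\},-)
\]
is W[1]-hard by Theorem~\ref{thm:grohe}. We give a randomised fixed-parameter
algorithm for this problem.

On input $\mathbf E_F,\bI$, enumerate $\cC$ until a structure $\A$ appears such
that $L=G(\A)$ is a comb over $F$. The time this takes depends on the parameter
only. Construct $H$. Let $\B$ be the structure with the signature of $\A$ and
universe $V(H)$ in which every relation consists of all tuples whose entries are
pairwise adjacent in $H$. Since $H$ has all loops, a map from $A$ to $V(H)$ is a
homomorphism from $\A$ to $\B$ exactly when it is a homomorphism from $L$ to $H$.
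By~\eqref{eq:size} and the bound on the arity, $\B$ can be constructed in
fixed-parameter time.

Put $Y=X\lambda^{-2mt-m}$. If $\mathbf E_F$ has a homomorphism to $\bI$, then
$\hom(\A,\B)\ge Y$ by Lemma~\ref{lem:yes}. If it has none, then
Lemma~\ref{lem:no} and~\eqref{eq:size} give
\[
\hom(\A,\B)\le Y\lambda^{-7m}\le Y|B|^{-m}<Y|B|^{-2c}.
\]
We run the algorithm from (4) on $\A,\B$ and accept if its output is at least
$Y|B|^{-c}$. The answer is correct with probability at least $3/4$. This
contradicts the assumption that FPT $\ne$ W[1] under randomised reductions.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Bounded treewidth is not necessary for $\NCSP(\cC,-)$ to have an FPRAS. For
classes of planar graphs, for example, the treewidth dichotomy holds under
closure under induced subgraphs (Corollary~\ref{cor:closed}) and fails without it
(Theorem~\ref{thm:main}).

We have not classified all classes of bounded arity.
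Theorems~\ref{thm:extension} and~\ref{thm:hard} show that the criterion cannot be
the boundedness of a parameter that is monotone under induced subgraphs, since
the hard class of bipartite graphs of maximum degree three has an approximable
extension. Our results do not decide the class of square grids or the class of
complete bipartite graphs. Our algorithms also rely on vertices of large degree,
and we do not know whether a class of bounded degree and unbounded treewidth can
have an FPTRAS.

\end{document}
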